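\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\maA{\mathcal A}
\def\maC{\mathcal C}
\def\maE{\mathcal E}
\def\maF{\mathcal F}
\def\maG{\mathcal G}
\def\maI{\mathcal I}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\ep{\varepsilon}
\def\Vol{\operatorname{Vol}}
\def\Op{\operatorname{Op}}
\def\supp{\operatorname{supp}}
\def\size{\operatorname{size}}

\begin{document}

\title[Isomorphisms of HP-complexes]{Leafwise homotopy equivalences induce isomorphisms of Hilbert-Poincar\'e complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
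\tableofcontents

\section{Introduction}

This paper shows that the leafwise homotopy type of a compact oriented lamination determines its de Rham Hilbert-Poincar\'e complex (HP-complex) up to \emph{isomorphism}. It also computes exactly how far from unitary, modulo compact operators, such an isomorphism has to be.

Higson and Roe \cite{HR} proved that homotopy equivalent HP-complexes have the same signature class; see also \cite{KM}. Benameur and Roy \cite{BR} carried this formalism over to foliations. Their main theorem \cite[\S\S4.2--4.3]{BR} says that an oriented leafwise homotopy equivalence $f$ induces a homotopy equivalence $f_\phi^*$ of the leafwise de Rham HP-complexes, over the maximal $C^*$-algebra of the monodromy groupoid. The invariance of the signature class was already known from the work of Hilsum and Skandalis \cite{HS}, whose method has since been applied to Lie groupoids \cite{Ze} and to manifolds of bounded geometry \cite{Sp}. Related equivalences are used in \cite{GS, HL, BH} to compare harmonic forms and spectra near zero. The conclusion in these works is an equivalence up to homotopy, and the map $f_\phi^*$ is in fact compact. We know of no earlier result which produces an isomorphism.

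For closed manifolds and trivial coefficients, one could obtain an isomorphism by matching eigenforms. For a lamination there are three obstacles.
\begin{enumerate}
\item The spectrum need not have gaps, and the $C^*$-algebra need not have nonzero projections. So the complex cannot be split into low and high frequencies.
\item The differential and the duality have to be preserved exactly and simultaneously.
\item Every invariant transverse measure has its own Weyl law, and a single operator has to respect all of these laws as closely as possible.
\end{enumerate}

We now state the results. Let $(V,\maF)$ and $(V',\maF')$ be compact metrizable laminations in the sense of \cite{MS}, with oriented leaves of dimension $p\geq1$ and leafwise metrics $g$ and $g'$. Smooth will mean leafwise smooth, with transversally continuous derivatives. Let $f:V\to V'$ be a smooth oriented leafwise homotopy equivalence. Let $\maG$ be the monodromy groupoid of $V'$ reduced to a complete transversal $X$, and let $A$ be its maximal $C^*$-algebra. As in \cite{BR}, the Morita equivalence defined by $f$ makes both de Rham complexes into HP-complexes over $A$. We denote them by $(\maE,d,S)$ and $(\maE',d',S')$, where $S$ and $S'$ are the Hodge operators multiplied by phases which depend only on the degree. An \emph{isomorphism} between them is an invertible adjointable operator $U:\maE'\to\maE$ of degree zero such that
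$$
Ud'U^{-1}=d\quad\text{(with equality of domains)},\qquad US'U^*=S.
$$

The holonomy invariant transverse measures of either lamination are the $\maG$-invariant Radon measures $\nu\geq0$ on $X$. Denote by $\Vol_\nu$ the integral of the leafwise volume against $\nu$, and put
$$
\kappa=\kappa(g,g')=\sup_{\nu\neq0}\ \max\Big\{\frac{\Vol_\nu(V)}{\Vol_\nu(V')},\frac{\Vol_\nu(V')}{\Vol_\nu(V)}\Big\},
$$
with $\kappa=1$ if there is no such measure. This number is finite by compactness. We write $\|\cdot\|_e$ for the norm modulo $A$-compact operators.

\begin{theorem}\label{main}\
\begin{enumerate}
\item The pull-back $f_\phi^*$ is chain homotopic to an isomorphism of HP-complexes $U:\maE'\to\maE$ with
$$
\|U\|_e=\|U^{-1}\|_e=\kappa^{1/2p}.
$$
\item Every invertible adjointable operator $U$ of degree zero with $Ud'U^{-1}=d$ satisfies $\max\{\|U\|_e,\|U^{-1}\|_e\}\geq\kappa^{1/2p}$.
\end{enumerate}
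In particular, $U$ can be chosen unitary modulo compact operators if and only if $\Vol_\nu(V)=\Vol_\nu(V')$ for every $\nu$.
\end{theorem}

The dimension $p$ may be odd or even, and $\maG$ need not be Hausdorff. The signature operator is built from $D=d+d^*$ and $S$, and we obtain the following refinement of the equality of the signature classes.

\begin{corollary}\label{cor}
If $\kappa=1$, there is a unitary $W:\maE'\to\maE$ of degree zero such that $W^*SW=S'$ and $W^*DW$ is a relatively compact perturbation of $D'$. The condition $\kappa=1$ can always be arranged by a conformal change of $g$.
\end{corollary}

The proof has a geometric part and an algebraic part. When the volumes agree, most of $V$ can be cut into pieces and reassembled, almost isometrically, into most of $V'$. Using better and better cuttings at higher and higher frequencies, we identify the two complexes modulo an ideal of operators of Weyl density zero. The homotopy equivalence turns the remaining error into contractible complexes of density zero, and we prove that a de Rham complex absorbs these.

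Several ingredients are adapted from elsewhere. The absorption argument is an Eilenberg swindle, in the manner of Pe\l czy\'nski's decomposition method \cite{Pe} and of the Voiculescu and Kasparov absorption theorems \cite{Ka}. It is combined with the usual hyperbolic stabilization of hermitian forms. Our control on frequencies is Wright's $C_0$ control \cite{Wr}. Invariant measures enter through the Hahn-Banach theorem, as they do in \cite{Su} and, for equidecomposability of functions, in \cite{Le}.

Section 2 contains the abstract results on HP-complexes. In Section 3 we compare the de Rham complex of a lamination with those of flat tori. Section 4 constructs the cuttings and proves Theorem \ref{main} and Corollary \ref{cor}.

\section{Hilbert-Poincar\'e complexes with a scale}

In this section $A$ is a separable $C^*$-algebra and $\zeta\in A$ is a fixed full positive contraction. The sign $\equiv$ denotes equality modulo compact operators.

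\subsection{Scales}

A \emph{scale} on a Hilbert $A$-module $E$ is a self-adjoint regular operator $L$, bounded below, with $e^{-L}$ compact. For an adjointable operator $T:(E',L')\to(E,L)$ we set
$$
\sigma_t(T)=e^{itL}Te^{-itL'},\qquad [\chi(L),T]=\chi(L)T-T\chi(L').
$$
A bound on $[L,T]$ always includes the assertion that $T$ and $T^*$ preserve the domains.

\begin{definition}
We denote by $\maC(E',E)$ the space of those $T$ for which $t\mapsto\sigma_t(T)$ is norm continuous and $\sigma_t(T)\equiv T$ for all $t$.
\end{definition}

This defines a $C^*$-category $\maC$, to which we adjoin the ranges of its idempotents. It contains the compact operators and every $T$ with $[L,T]$ compact.

If $Z=Z^*\in\maC(E,E)$, we write $E_Z$ for $E$ with the scale $L-Z$. By the Dyson series, $e^{itL}e^{-it(L-Z)}$ is norm continuous and congruent to $e^{itZ}$. Hence, with $\sigma_t$ still defined by $L$ and $L'$,
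\begin{equation}\label{twist}
T\in\maC(E',E_Z)\iff \sigma_t(T)\text{ is norm continuous and }\sigma_t(T)\equiv e^{itZ}T.
\end{equation}

For $\chi\in C_c^\infty(\R)$ put $|\chi|=\frac1{2\pi}\int|t\widehat\chi(t)|\,dt$. If $\chi$ is a plateau function whose two slopes are fixed profiles rescaled to width $\eta$, then $|\chi|\leq C/\eta$, whatever the length of the plateau. Fourier inversion gives
\begin{equation}\label{lip}
\|[\chi(L),T]\|\leq|\chi|\,\|[L,T]\|,\qquad \|\chi(L)-\chi(L-Z)\|\leq|\chi|\,\|Z\|.
\end{equation}
Cutting $T$ off at low frequencies on both sides changes it by a compact operator, and brings $\|[L,T]\|$ arbitrarily close to $\|[L,T]\|_e$. So, given $T$, $M$ and $\delta>0$,
\begin{equation}\label{far}
\|[\chi(L),T]\|\leq M\|[L,T]\|_e+\delta
\end{equation}
whenever $0\leq\chi\leq1$, $|\chi|\leq M$ and $\inf\supp\chi$ is large enough.

We say that $T$ is supported in an interval if $\chi(L)T=T=T\chi(L')$ whenever $\chi=1$ on that interval. The following fact will be used for all infinite sums below. Let $(T_k)$ be a bounded sequence of compact operators, supported in compact intervals which tend to infinity and each of which meets boundedly many others. Then $\sum T_k$ converges strictly, has norm at most $C\sup\|T_k\|$, and is compact if $\|T_k\|\to0$. Indeed, it is a finite sum of orthogonal series.

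\subsection{Thin modules}

Put $\maA=\overline{\zeta A}$, and let $\maA[s]$ be this module with the scale $s-\log\zeta$.

\begin{definition}
A module $Y$ with a scale $L\geq0$ is \emph{thin} if the submodules $Y_{<s}=\overline{(s-L)_+Y}$ embed isometrically in $\maA^{r(s)}$, with $r(s)=o(e^{ps})$ as $s\to\infty$. We denote by $\maI$ the closure of the set of morphisms which factor in $\maC$ through a thin module.
\end{definition}

Finite sums of thin modules are thin, so $\maI$ is a closed $*$-ideal. A sum $\bigoplus_n\maA[t_n]$ with $t_n\geq0$ is thin if $\#\{n:t_n<s\}=o(e^{ps})$. Since $\zeta$ is full, $\maI$ contains the compact operators.

\begin{lemma}\label{swindle}
Let $Y$ be thin. Then $Y^\infty=\bigoplus_{m\geq0}Y$ has a thin scale, equal to the given one on the first summand, for which the shift $\Sigma$ and all the operators $T^\infty=\bigoplus_mT$, $T\in\maC(Y,Y)$, belong to $\maC$.
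\end{lemma}

\begin{proof}
We may take $r$ nondecreasing and zero on $(-\infty,0]$. Then $R(s)=\sum_{n\geq0}r(s-n)$ is $o(e^{ps})$. Choose a continuous function $\omega\geq1$ on $[0,\infty)$, increasing to infinity, with $\omega R=o(e^{ps})$. Define $\gamma_m(t)$ by $\int_t^{\gamma_m(t)}\omega=m$, and give the $m$-th summand the scale $\gamma_m(L)$. As $\gamma_m(0)\to\infty$, this defines a scale on $Y^\infty$. If $\gamma_m(t)<s$ then $t<s-m/\omega(s)$. So $Y^\infty_{<s}$ embeds in a sum of at most
$$
\sum_mr\big(s-m/\omega(s)\big)\leq(\omega(s)+1)R(s)
$$
copies of $\maA$, and $Y^\infty$ is thin. Since $\gamma_{m+1}=\gamma_1\circ\gamma_m$ and $\gamma_1(s)-s\to0$, the commutator of $\Sigma$ with the scale is compact.

By density, it suffices to treat $T=\int\rho(t)\sigma_t(T_0)\,dt$ with $T_0\in\maC(Y,Y)$ and $\widehat\rho\in C_c^\infty(\R)$. Then $[L,T]$ is compact. A periodic partition of unity writes $T=\sum_iT_i$, with $T_i$ supported in $[i-c,i+c]$ for a fixed $c$, and with $\|[L,T_i]\|\to0$. The derivative $\gamma_m'=\omega/(\omega\circ\gamma_m)$ lies in $[0,1]$ and tends to zero locally uniformly. Thus $\|[\gamma_m(L),T_i]\|\to0$ as $m\to\infty$, for each $i$. This norm also tends to zero as $i\to\infty$, uniformly in $m$. To see this, use \eqref{lip} and the compactness of the set of $1$-Lipschitz functions on $[-c,c]$ modulo constants. Therefore $\bigoplus_m[\gamma_m(L),T]$ is compact.
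\end{proof}

\subsection{Absorption of contractible complexes}

A \emph{Poincar\'e complex} in $\maC$ is an object $E=\bigoplus_{j=0}^pE_j$ with morphisms $F$ and $S$ such that $F$ has degree one, $S$ is self-adjoint and invertible, and
$$
F^2=0,\qquad SE_j=E_{p-j},\qquad SF+F^*S=0.
$$
We use the same letters $F,S$ for all complexes, and put $T^\dagger=S^{-1}T^*S$. Chain maps have degree zero. Two of them are homotopic ($\simeq$) if their difference is $[F,h]=Fh+hF$ with $h\in\maC$ of degree $-1$. Since $F^\dagger=-F$, the involution $\dagger$ preserves chain maps and homotopy.

A chain map $b$ is an \emph{embedding} if $b^\dagger b=1$, and an \emph{isomorphism} if it is also invertible. The target of an embedding is isomorphic to the sum of its source and of the range of $1-bb^\dagger$, which is again a Poincar\'e complex. If $b$ is a chain map with $\|b^\dagger b-1\|<1$, the binomial series defines an embedding $b(b^\dagger b)^{-1/2}$, the \emph{normalization} of $b$. It is homotopic to $b$ if $b^\dagger b\simeq1$.

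Let $K=\bigwedge^*\C^p$, with $F=ie_1\wedge\cdot$ and with $S$ given by
\begin{equation}\label{star}
\langle\alpha,S\beta\rangle\,\mathrm{vol}=i^{p(p-1)/2}(-1)^{j(j-1)/2}\,\overline\alpha\wedge\beta,\qquad\deg\alpha=j,\quad\deg\beta=p-j.
\end{equation}
Let $\K$ be the sum of $(K,F,S)$ and $(K,F,-S)$.

\begin{definition}
A Poincar\'e complex $E$ is \emph{elliptic} if $S^2=1$ and $FF^*+F^*F\equiv1$. It is \emph{absorbing} if for every thin $Y$ there is $B\in\maC(Y\otimes\K,E)$ of degree zero with $B^\dagger B\equiv1$ and $FB\equiv BF$.
\end{definition}

\begin{lemma}\label{factor}
Let $c=c^\dagger=[F,k]$ be an endomorphism of a Poincar\'e complex $E$, with $k\in\maI$. Then $c$ is a norm limit of operators $b^\dagger b$, where $b:E\to Y\otimes\K$ is a chain map and $Y$ is thin.
\end{lemma}

\begin{proof}
Approximate a component $E_{j+1}\to E_j$ of $k$ by a product $k_2k_1$ through a thin $Y$. The same $Y$ may be used for all $j$. The chain map $[F,k_2k_1]$ factors through the complex $Y\xrightarrow{1}Y$ placed in degrees $j,j+1$, by means of $(k_1F,k_1)$ and $(k_2,Fk_2)$. The sum of these $p$ complexes is a direct summand of $Y\otimes K$. So there are chain maps $x:E\to Y\otimes K$ and $y:Y\otimes K\to E$ with $yx$ close to $c/2$. For $b=2^{-1/2}(x+y^\dagger,x-y^\dagger)$ we have $b^\dagger b=yx+(yx)^\dagger$.
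\end{proof}

\begin{proposition}\label{absorb}
Let $E$ be absorbing, and let $H$ be a contractible Poincar\'e complex with $1_H\in\maI$. Then the projection $E\oplus H\to E$ is homotopic to an isomorphism.
\end{proposition}

\begin{proof}
By Lemma \ref{factor} with $c=1$ and normalization, there is an embedding $b$ of $H$ in some $G=Y\otimes\K$ with $Y$ thin. Put $q=bb^\dagger$. By Lemma \ref{swindle}, $\Sigma q^\infty+1-q^\infty$ is an embedding of $G^\infty=Y^\infty\otimes\K$ in itself. Its complement is the copy of $H$ in the first summand. Thus $G^\infty\oplus H\cong G^\infty$.

Take $B:G^\infty\to E$ as in the definition of an absorbing complex. The chain map $B_1=[F,BF^*]$ is congruent to $B$. Since $B_1^\dagger B_1-1$ is compact, $(B_1\Sigma^n)^\dagger B_1\Sigma^n\to1$ in norm. Normalizing, we get $E\cong E^\circ\oplus G^\infty$. The resulting isomorphism $E\oplus H\to E$ agrees with the projection on $E^\circ$, and the complement of $E^\circ$ is contractible.
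\end{proof}

\begin{proposition}\label{lift}
Let $E$ and $E'$ be elliptic, with $E'$ absorbing. Let $a:E'\to E$ be a compact homotopy equivalence with $a^\dagger a\simeq1$. Assume that some $J\in\maC(E',E)$ of degree zero commutes with $F$ and $S$ modulo compact operators and is unitary modulo $\maI$. Then, for some $G=Y\otimes\K$ with $Y$ thin, the map $(a,0):E'\to E\oplus G$ is homotopic to an isomorphism.
\end{proposition}

\begin{proof}
The chain map $a_1=a+[F,JF^*]$ is congruent to $J$, and $J^\dagger\equiv J^*$. So $c=1-a_1^\dagger a_1$ lies in $\maI$, and it has the form $[F,h]$. Write $1=k_0+[F,F^*]$, where $k_0$ is a compact chain map. Then $c=[F,hk_0+cF^*]$, and this homotopy lies in $\maI$. Lemma \ref{factor} gives a chain map $b:E'\to G$ with $\|a_1^\dagger a_1+b^\dagger b-1\|<1$.

The normalization $a_2$ of $(a_1,b)$ is an embedding. It is homotopic to $(a,0)$, because $G$ is contractible, and it equals $(J,0)$ modulo $\maI$. The range $H$ of $1-a_2a_2^\dagger$ is therefore contractible, and $1_H\in\maI$. Now $E'\oplus H\cong E\oplus G$, and Proposition \ref{absorb} removes $H$.
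\end{proof}

Modulo compact operators, the differential of an elliptic complex is a partial isometry. The projection $\Pi=F^*F$ then satisfies $\Pi^\dagger=FF^*=1-\Pi$.

\begin{lemma}\label{polar}
Let $E$ and $E'$ be elliptic.
\begin{enumerate}
\item Let $x\in\maC(E,E)$ have degree zero, with $Fx\equiv xF$ and $x^\dagger\equiv-x$. Then $e^x$ is congruent to an automorphism of $E$ homotopic to $1$.
\item Every isomorphism $E'\to E$ is homotopic to an isomorphism which is unitary modulo compact operators.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $x_1=[F,xF^*]\equiv x$. Take the exponential of $(x_1-x_1^\dagger)/2$.

(2) We compute modulo compact operators. A chain map $U$ satisfies $\Pi U(1-\Pi)=0$. Its diagonal part $U_0=\Pi U\Pi+(1-\Pi)U(1-\Pi)$ commutes with $F$ and $F^*$, and $U\mapsto U_0$ respects products and $\dagger$. If $U$ is an isomorphism, so is $U_0$. Then $n=U^{-1}U_0-1$ is a chain map with zero diagonal part, whence $n^2=0$ and $n^\dagger=-n$. Next, $*$ and $\dagger$ commute, so $U_0^*U_0$ is a positive automorphism. The chain map $y=-\frac12\log U_0^*U_0$ therefore satisfies $y^\dagger=-y$. Finally $Ue^ne^y=U_0|U_0|^{-1}$ is unitary, and we apply (1) to $n$ and $y$.
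\end{proof}

\subsection{Return to regular HP-complexes}\label{return}

Let $E$ and $E'$ be elliptic, with nonnegative scales which commute with $F$ and $S$. Put $\Lambda=e^L$, and let $d$ be the closure of $F\Lambda$ on the intersection of the domains of the powers of $\Lambda$. Define $\Lambda'$ and $d'$ likewise.

Call $T:E'\to E$ \emph{analytic} if $\sigma_t(T)$ extends to an entire function. If $T$ is analytic of degree $m\leq0$, define an adjointable operator $\widehat T$ by
$$
\widehat T=\Lambda^{j+m-p/2}\,T\,\Lambda'^{\,p/2-j}\quad\text{on }E'_j.
$$
This operation respects products, respects $\dagger$ in degree zero, and formally takes $F$ to $d$. It therefore turns analytic isomorphisms and homotopies for $F$ into isomorphisms and homotopies for $d$.

\begin{lemma}\label{series}
If $x\in\maC(E',E')$ is analytic and $\|x\|<1$, then any power series in $x$ with radius of convergence at least one is analytic.
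\end{lemma}

\begin{proof}
We drop the primes. By analytic continuation, $\Lambda^ix\Lambda^{-i}-x$ is compact for each integer $i$. Hence, for $m\geq1$,
$$
(\Lambda+R)^mx(\Lambda+R)^{-m}-x=\sum_{i=1}^m\binom mi(\Lambda^ix\Lambda^{-i}-x)R^{m-i}\Lambda^i(\Lambda+R)^{-m}
$$
tends to zero in norm as $R\to\infty$. So the series still converges after conjugation by $(\Lambda+R)^m$ for large $R$, and thus after conjugation by $\Lambda^m$. The same applies to $x^*$. The three lines theorem gives uniform convergence on every horizontal strip.
\end{proof}

\begin{proposition}\label{smooth}
Let $a:E'\to E$ be a compact analytic chain map, with $a^\dagger a\simeq1$ through an analytic homotopy. Let $Z=Z^*\in\maC(E,E)$ have degree zero and commute with $F$ and $S$ modulo compact operators. Assume that $a$ is homotopic in $\maC(E',E_Z)$ to an isomorphism $U$. Then $\widehat a$ is homotopic to an analytic isomorphism $(E',d',S)\to(E,d,S)$ which is congruent to $e^{(j-p/2)Z}U$ in degree $j$.
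\end{proposition}

\begin{proof}
Write $U=a+[F,h]$ and put
$$
h_n=\sqrt{n/\pi}\int e^{-nt^2}\sigma_t(h)\,dt,\qquad U_n=a+[F,h_n].
$$
These operators are analytic and $U_n\to U$. By \eqref{twist}, they lie in $\maC(E',E_Z)$ and $U_n\equiv e^{-Z^2/4n}U$. For large $n$, the normalization $U'$ of $U_n$ is an isomorphism. Since $U_n^\dagger U_n\equiv U^{-1}e^{-Z^2/2n}U$, we have $U'\equiv U$. By Lemma \ref{series}, $U'$ is analytic and is homotopic to $a$ through an analytic homotopy. Analytic continuation of \eqref{twist} gives $\Lambda^sU'\Lambda'^{-s}\equiv e^{sZ}U$. So $\widehat{U'}$ has the required properties.
\end{proof}

\section{Hilbert modules and leafwise local isometries}

\subsection{The de Rham complexes and the pull-back map}

Let $\widetilde V'$ be the space of homotopy classes of leafwise paths in $V'$ starting on $X$, and let $\widetilde V=f^*\widetilde V'$. These are principal $\maG$-bundles over $V'$ and $V$. Their fibres over points of $X$ are the universal covers of the leaves. The modules $\maE'$ and $\maE$ are the completions of the compactly supported smooth fibrewise forms on these two spaces. By \cite[\S3.2]{BR}, $\maE$ is the de Rham complex of $V$ tensored with the imprimitivity bimodule of $f$.

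A \emph{marked chart} of $V$ is an oriented flow box $\R^p\times T$, with $T$ open in $X$, together with a section of $\widetilde V$ which maps $\R^p\times\{x\}$ into the fibre over $x$. Since $f$ induces an equivalence of monodromy groupoids, marked charts cover $V$ and their transversals cover $X$. The forms supported over a marked chart complete to the module induced, by $C_0(X)\to A$, from the field of $L^2$-forms on its plaques. The same terminology and all the results of this section apply to $V'$.

We use two standard facts \cite{Co, MS, Va}, \cite[\S2.3]{BR}. They rest on constructions within flow boxes, which need neither transverse derivatives nor separation of $\maG$. First, $D=d+d^*$ is self-adjoint and regular, with compact resolvent. Second, the pseudodifferential calculus of order zero gives a $*$-homomorphism $\Op$ from $C(S^*\maF,\operatorname{End}\bigwedge^*T^*_\C\maF)$ to the adjointable operators on $\maE$ modulo the compact ones.

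Put
$$
\Lambda=(1+D^2)^{1/2},\qquad L=\log\Lambda,\qquad F=d\Lambda^{-1},
$$
and define $S$ by \eqref{star}. Then $(\maE,F,S)$ is an elliptic Poincar\'e complex as in Section \ref{return}. Let $\phi$ be real and even, with $\phi(0)=1$ and $\widehat\phi\in C_c^\infty(\R)$. The pull-back map is $f_\phi^*=\widetilde f^*\phi(D')$, where $\widetilde f:\widetilde V\to\widetilde V'$ is the lift of $f$. The next lemma is the theorem of Benameur and Roy, in the chain level form that we need.

\begin{lemma}\label{pull}
We have $f_\phi^*=\widehat a$ for a compact analytic homotopy equivalence $a$ with $a^\dagger a\simeq1$. The homotopy inverse can be taken compact, and the homotopies analytic and congruent to $\pm F^*$.
\end{lemma}

\begin{proof}
Call an operator smoothing if it has a smooth equivariant kernel, compactly supported modulo $\maG$. It then remains compact after multiplication by any powers of $\Lambda$ and $\Lambda'$. By finite propagation, $f_\phi^*$ is smoothing. We have $1-\phi(D)=[d,k]$, where $k=d^*(1-\phi(D))D^{-2}$ has finite propagation and $k\Lambda\equiv F^*$. The same holds for $\phi^2$, and on $V'$ with an operator $k'$.

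Lifting a homotopy inverse of $f$ and the homotopies gives an equivariant homotopy inverse $\widetilde f_1$ of $\widetilde f$. Then
$$
f_\phi^*\,\widetilde f_1^*\phi(D)=(\widetilde f_1\widetilde f)^*\phi(D)-[d,\widetilde f^*k'\widetilde f_1^*\phi(D)].
$$
Integration along the homotopy shows that the right side differs from $\phi(D)$ by $[d,h]$ with $h$ smoothing. The other composite is treated alike. Finally, $\widetilde f$ is proper and of degree one on each fibre, so it preserves $\int\overline\alpha\wedge\beta$. Hence $(f_\phi^*)^\dagger f_\phi^*=\phi(D')^2$. It remains to undo the operation $T\mapsto\widehat T$.
\end{proof}

\subsection{Transfer maps}

We fix finitely many marked charts of $V$ with relatively compact transversals, and compact boxes in them, called \emph{cores}, whose interiors cover $V$. We do the same for $V'$. We take $\zeta\in C_c(X,[0,1])$ equal to $1$ on all these transversals. From now on, $u$ denotes a real smooth function on $V$ with $|u|\leq\frac1p\log\kappa$. The constants $C$ are independent of $u$ and of the small parameter $\ep$.

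For closed $M\subset V$, let $\size(M)$ be the supremum of the Lebesgue measures of the intersections of $M$ with the plaques of the cores. The measures of the slices of a compact set form an upper semicontinuous function. We shall use Dini's theorem in the following form: if upper semicontinuous functions on a compact space decrease pointwise, their suprema converge to the supremum of the limit.

A \emph{mosaic} is a finite family of disjoint open subsets of $V$, its pieces, whose union has full measure in every leaf. There are mosaics with arbitrarily small pieces. Indeed, cover $V$ by small sets $B_m=\{(y,x):|y-y_m|<r_m(x)\}$, with $0\leq r_m\in C_c(T)$, and take $B_m\setminus\bigcup_{n<m}\overline B_n$. We always assign each piece to a core whose interior contains its closure. The boundary of a piece is null in every plaque, so the measure of its slice over $x$ is continuous in $x$.

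Let $O\subset V$ be open. A map $\Phi:O\to V'$ is \emph{admissible} if it is an oriented local diffeomorphism of laminations, equipped with a $\maG$-equivariant lift $\widetilde V|_O\to\widetilde V'$. We also allow the target $\T\times X$, where $\T$ is a flat torus, with the trivial principal bundle and the module $L^2\Omega(\T)\otimes A$. Let $R$ be the orthogonal part of the polar decomposition of $d\Phi$. For real $\varphi\in C_c^\infty(O)$, the \emph{transfer map}
$$
J\omega=\varphi\,(\det d\Phi)^{1/2}\,R^*(\omega\circ\Phi)
$$
is adjointable, has degree zero and commutes with $S$. The operator $J^*J$ is multiplication by the sum of $\varphi^2$ over the fibres of $\Phi$. If $\Phi$ is injective, then $JJ^*=\varphi^2$.

\begin{lemma}\label{transfer}
Assume that $d\Phi$ is $(1+\ep)$-bi-Lipschitz from $e^{2u}g$ to the metric of the target. Then
$$
(L-u)J-JL'\equiv\Op(b_1)J,\qquad FJ-JF\equiv\Op(b_2)J,
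$$
with symbols $b_i$ supported over $O$ and bounded by $C\ep$. Moreover, smooth functions on $V$ have compact commutators with $L$ and $F$.
\end{lemma}

\begin{proof}
Suppose first that $u=0$ and that $\Phi$ is isometric. Then $DJ-JD'$ is bounded, so the commutator of $J$ with $(D\pm i\mu)^{-1}$ is compact and has norm $O(\mu^{-2})$. As in \cite{BJ}, the formulas
$$
L=\int_1^\infty\Big(\frac1\mu-\frac\mu{D^2+\mu^2}\Big)d\mu,\qquad D\Lambda^{-1}=\frac2\pi\int_0^\infty\frac{D}{1+D^2+\mu^2}\,d\mu
$$
express the commutators with $L$ and $D\Lambda^{-1}$ as norm convergent integrals of compact operators. Since $F$ is the part of degree one of $D\Lambda^{-1}$, this proves the isometric case and the last assertion.

In general, a partition of unity reduces us to the case where $\Phi$ is the identity between two marked charts. Extend both metrics from a neighbourhood of $\supp\varphi$ to families of metrics on the sphere $S^p$, parametrized by $T$. By the isometric case, we may compute with these families and then induce to $A$. By \cite{Se}, $L$ and $F$ are then pseudodifferential, with symbols $\log|\xi|$ and $i\xi\wedge\cdot/|\xi|$ up to terms of negative order. If $\xi'$ is the covector corresponding to $\xi$ under $d\Phi$, we find over $\supp\varphi$
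$$
b_1=\log|\xi|_g-u-\log|\xi'|,\qquad b_2=i\big(\xi/|\xi|_g-R^*\xi'/|\xi'|\big)\wedge\cdot\,.
$$
Both are $O(\ep)$.
\end{proof}

\subsection{Comparison with flat tori}

The next two results are forms, for Hilbert modules, of the upper and lower Weyl bounds.

\begin{lemma}\label{upper}
Let $\beta:V\to[0,1]$ be smooth. For every $u$ and $\ep$ there is a contraction $\Gamma:\maE\to\bigoplus_{i\geq0}\maA[i\ep]^{n_i}$ such that
$$
\Gamma^*\Gamma=\beta^2,\qquad\zeta\Gamma=\Gamma,\qquad\|L\Gamma-\Gamma(L-u)\|_e\leq C\ep,
$$
and $n_i\leq C(\size(\supp\beta)+\ep)\,\ep\,e^{pi\ep}$ for all large $i$.
\end{lemma}

\begin{proof}
Take a mosaic $(O_m)$ so fine that, near $\overline O_m$, the metric $e^{2u}g$ is within a factor $1+\ep$ of a constant metric $g_m$. Put $M_m=\overline O_m\cap\supp\beta$. For a cube $Q$ of the grid of mesh $\ell$ and $\alpha=(m,Q)$, let $T_\alpha$ be the open $\ell$-neighbourhood of the set of $x$ for which $\overline Q\times\{x\}$ meets $M_m$. Choose $\rho'_\alpha\in C_c(X,[0,1])$ equal to $1$ on $T_\alpha$ and supported in its $\ell$-neighbourhood.

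If $\rho'_\alpha(x)\neq0$, then $Q\times\{x\}$ lies in the $C\ell$-neighbourhood of $M_m$. The $M_m$ overlap in leafwise null sets. So Dini's theorem gives, for small $\ell$,
\begin{equation}\label{count}
\sum_\alpha\ell^p\rho'_\alpha(x)\leq C(\size(\supp\beta)+\ep)\qquad(x\in X).
\end{equation}

Choose $\varphi_\alpha\in C_c^\infty(3Q\times T_\alpha)$ with $\sum\varphi_\alpha^2=\beta^2$. The open cube $3Q$ embeds in the torus $\T_\alpha=(\R^p/3\ell\Z^p,g_m)$. Let $J_\alpha$ be the corresponding transfer map, and let $\Gamma_0$ be the column $(J_\alpha^*)_\alpha$. Then $\Gamma_0^*\Gamma_0=\beta^2$. By Lemma \ref{transfer}, the square of $\|L\Gamma_0-\Gamma_0(L-u)\|_e$ is at most $\sup\sum_\alpha C\ep^2\varphi_\alpha^2\leq C\ep^2$.

Fix an orthonormal basis of eigenforms on $\T_\alpha$. The number $N_{\alpha,i}$ of those with $L\in[i\ep,(i+1)\ep)$ is at most $C\ell^p\ep e^{pi\ep}$ for large $i$. Choose $\rho_\alpha\in C_c(T_\alpha,[0,1])$ with $\rho_\alpha\varphi_\alpha=\varphi_\alpha$. Choose also a continuous path of unit vectors $v(t)\in\ell^2(\Z)$, with $v(t)$ supported in $(t-1,t+1)$. Order the indices $\alpha$, and send the $n$-th of these $N_{\alpha,i}$ eigenforms to the vector valued function
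$$
x\longmapsto\rho_\alpha(x)\,v\Big(3n+3\sum_{\alpha'<\alpha}N_{\alpha',i}\,\rho'_{\alpha'}(x)\Big).
$$
For fixed $i$ these functions are pointwise orthogonal. They involve at most $n_i$ coordinates, where $n_i\leq3\sup\sum_\alpha N_{\alpha,i}\rho'_\alpha+2$. So they define an adjointable map
$$
\iota:\bigoplus_\alpha L^2\Omega(\T_\alpha)\otimes A\longrightarrow\bigoplus_i\maA[i\ep]^{n_i}
$$
with $\iota^*\iota=\bigoplus\rho_\alpha^2$, $\zeta\iota=\iota$ and $\|[L,\iota]\|\leq\ep$. Take $\Gamma=\iota\Gamma_0$ and use \eqref{count}.
\end{proof}

\begin{proposition}\label{lower}
The complex $(\maE,F,S)$ is absorbing.
\end{proposition}

\begin{proof}
We first find finitely many disjoint compact boxes in marked charts, the interiors of whose transversals cover $\supp\zeta$. Cover $\supp\zeta$ by the interiors of finitely many compact sets, each contained in the transversal of a marked chart, and treat these sets in turn. The compact transversals already chosen in $V$ meet each plaque in a countable set. So each $x$ has a compact neighbourhood $T_x$ such that $\{y\}\times T_x$ avoids them for all $y$ in some ball. Take finitely many $T_x$, with distinct points $y$. At the end, thicken the resulting disjoint transversals. Halving the boxes, we get two such families, disjoint from each other.

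Let $Y$ be thin, and fix $\ep$ and one of the two families. Inside it choose disjoint small boxes $Q_\alpha\times T_\alpha$, with the $T_\alpha$ covering $\supp\zeta$, on each of which $g$ is within a factor $1+\ep$ of a constant metric $g_\alpha$. Choose real $\rho_\alpha\in C_c(T_\alpha)$ with $\sum\rho_\alpha^2=1$ on $\supp\zeta$. For small $\ell$ there are $\varphi_\alpha\in C_c^\infty(Q_\alpha)$ with $\sum_{n\in\Z^p}\varphi_\alpha(y+\ell n)^2=1$. The projection to $\T_\alpha=(\R^p/\ell\Z^p,g_\alpha)$ and the cutoff $\varphi_\alpha\rho_\alpha$ define transfer maps $J_\alpha$. They have orthogonal ranges, and $J_\alpha^*J_\alpha=\rho_\alpha^2$.

For $\eta>0$ take a smooth partition $\sum_j\psi_j^2=1$ with $\supp\psi_j\subset((j-1)\eta,(j+1)\eta)$. Take isometric embeddings $\iota_j:Y_{<(j+1)\eta}\to\maA^{r_j}\subset A^{r_j}$ with $r_j=o(e^{pj\eta})$. The maps $\iota_j\psi_j(L)$ are compact, and in particular adjointable.

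On $\T_\alpha$, the forms with frequencies $\pm\xi\neq0$ make up a copy of $\K$, with $F$ multiplied by $|\xi|(1+|\xi|^2)^{-1/2}$. Indeed, the reflection exchanging $\xi$ and $-\xi$ changes the sign of $S$. For $j\geq j_0$ there are at least $r_j$ such pairs with $L\in[j\eta,(j+1)\eta)$. They define isometries $m_{\alpha,j}:\C^{r_j}\otimes\K\to L^2\Omega(\T_\alpha)$. Put
$$
B_\alpha=\sum_{j\geq j_0}(m_{\alpha,j}\otimes1_A)(\iota_j\psi_j(L)\otimes1_\K),\qquad B^\ep=\sum_\alpha J_\alpha B_\alpha.
$$
Then $\|[L,B_\alpha]\|\leq C\eta$ and $FB_\alpha\equiv B_\alpha F$. The operator $B^\ep$ commutes with $S$, and $(B^\ep)^*B^\ep=\sum_{j\geq j_0}\psi_j(L)^2\equiv1$. Choose $\eta$ smaller than $\ep$ divided by the number of boxes. Since the boxes are disjoint, Lemma \ref{transfer} gives
$$
\|[L,B^\ep]\|_e+\|FB^\ep-B^\ep F\|_e\leq C\ep.
$$

Let $B_k=B^{1/k}$, using the two families alternately, so that $B_k^*B_{k+1}=0$. For a rapidly increasing sequence $(t_k)$, take plateau functions $\chi_k$ supported in $[t_k,t_{k+1}+1]$ with $\sum\chi_k^2=1$ near infinity. Take also plateau functions $\theta_k$ equal to $1$ on that interval and supported in its $1$-neighbourhood. We can keep $|\chi_k|$ and $|\theta_k|$ bounded. Set
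$$
B=\sum_k\theta_k(L)B_k\chi_k(L).
$$
If the $t_k$ are large enough, the commutators of the $k$-th term with $L$ and $F$ tend to zero in norm. By \eqref{far}, so does its difference from $B_k\chi_k(L)$. Hence $[L,B]$ and $FB-BF$ are compact, and $B^\dagger B=B^*B\equiv\sum\chi_k(L)^2\equiv1$.
\end{proof}

\section{Leafwise homotopy equivalences and isomorphisms}

\subsection{Invariant measures and equidecomposition}

If a real Radon measure $\lambda$ on $X$ is invariant, then so are its positive and negative parts $\lambda_\pm$.

\begin{lemma}\label{conformal}
There are smooth functions $u_k$ with $|u_k|\leq\frac1p\log\kappa$ such that $\|u_{k+1}-u_k\|_\infty\to0$ and $\kappa(e^{2u_k}g,g')\to1$.
\end{lemma}

\begin{proof}
For smooth $\varrho:V\to[\kappa^{-1},\kappa]$ and invariant real $\lambda$, put
$$
I(\varrho,\lambda)=\int_V\varrho\;d\mathrm{vol}_g\,d\lambda-\Vol_\lambda(V').
$$
This is affine in each variable. It is continuous on the convex, vaguely compact set of $\lambda$ with $\Vol_{|\lambda|}(V)\leq1$. For each $\lambda$,
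$$
\inf_\varrho I(\varrho,\lambda)=\kappa^{-1}\Vol_{\lambda_+}(V)-\kappa\Vol_{\lambda_-}(V)-\Vol_{\lambda_+}(V')+\Vol_{\lambda_-}(V')\leq0.
$$
By the minimax theorem and the symmetry $\lambda\mapsto-\lambda$, there are $\varrho_k$ with $\sup_\lambda|I(\varrho_k,\lambda)|\to0$. Inserting convex combinations of consecutive terms, we may assume $\|\varrho_{k+1}-\varrho_k\|_\infty\to0$. Take $u_k=\frac1p\log\varrho_k$.
\end{proof}

\begin{proposition}\label{scissors}
Assume that $\kappa(e^{2u}g,g')\leq1+\ep$. Then there is an admissible diffeomorphism $\Phi:O\to O'$ between open subsets of $V$ and $V'$ such that $d\Phi$ is $(1+C\ep)$-bi-Lipschitz from $e^{2u}g$ to $g'$, and
$$
\size(V\setminus O)\leq C\ep,\qquad\size(V'\setminus O')\leq C\ep.
$$
\end{proposition}

\begin{proof}
Take a fine mosaic of $V$. On each piece make an oriented linear change of the leaf coordinates, so that $e^{2u}g$ is within a factor $1+\ep$ of the euclidean metric. Let $T$ be the disjoint union of the projections of the pieces to $X$, and let $w(x)>0$ be the euclidean volume of the slice over $x\in T$. Then $w\in C_0(T)$. Define $T'$ and $w'$ likewise from $(V',g')$. We pull measures on $X$ back to $T$ and $T'$. For a suitable $\ep'=C\ep<1$, every nonzero invariant $\nu\geq0$ satisfies
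\begin{equation}\label{strict}
(1-\ep')\nu(w)<\nu(w'),\qquad(1-\ep')\nu(w')<\nu(w).
\end{equation}

\emph{Step 1: transport of the volume.} Consider finite families of pairs $(b,c_b)$, where $b$ is a bisection of $\maG$ mapping an open subset of $T$ onto an open subset of $T'$, and $c_b\geq0$ is continuous with compact support in the domain of $b$. Their marginals
$$
(m,m')=\Big(\sum c_b,\ \sum c_b\circ b^{-1}\Big)
$$
form a convex cone in $C_c(T,\R)\oplus C_c(T',\R)$. Fix $\delta>0$. We claim that this cone meets the set $\mathcal P$ of pairs $(v,v')$ with
$$
(1-\ep')w-\delta<v<w,\qquad(1-\ep')w'-\delta<v'<w'.
$$

The set $\mathcal P$ is nonempty, convex and open in the inductive limit topology. If the claim fails, the Hahn-Banach theorem gives real Radon measures $\mu,\mu'$ such that $\mu(v)-\mu'(v')$ is nonnegative on the cone and negative on $\mathcal P$. The first condition says that $\mu\geq b^*\mu'$ for every $b$. Let $\lambda$ be the least upper bound of all the local translates of $\mu'$ to $X$. Since $T$ and $T'$ meet every orbit, $\lambda$ lies locally between a translate of $\mu'$ and a translate of $\mu$. It is thus an invariant real Radon measure, with $\lambda\leq\mu$ on $T$ and $\lambda\geq\mu'$ on $T'$.

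It follows that $\lambda(v)-\lambda(v')<0$ for all nonnegative $(v,v')\in\mathcal P$. In particular $\lambda\neq0$. But the supremum of $\lambda(v)-\lambda(v')$ over these pairs is at least
$$
\lambda_+(w)-(1-\ep')\lambda_-(w)-(1-\ep')\lambda_+(w')+\lambda_-(w'),
$$
which is positive by \eqref{strict}. This proves the claim. Fix a family of $n$ pairs $(b,c_b)$ with $(m,m')\in\mathcal P$, and put $\delta'=\delta/(n+1)$.

\emph{Step 2: from slices to columns.} For each piece and each open cube $Q$ of the grid of dyadic mesh $\ell$, let $T_Q$ be the open set of $x$ such that $\overline Q\times\{x\}$ lies in the piece. Apply Dini's theorem first as $\ell\to0$, and then to exhaustions of the $T_Q$. We find $\ell$ and functions $\rho_Q\in C_c(T_Q,[0,1])$, equal to $1$ on open sets $T_Q^\circ$, with
$$
w-\delta'\leq\ell^p\sum_Q1_{T_Q^\circ}\leq\ell^p\sum_Q\rho_Q\leq w.
$$
Order the cubes. For $x\in T_Q^\circ$, translate $Q$ into the column $\R\times(0,\ell)^{p-1}$, with its base at height $\ell\sum_{Q'<Q}\rho_{Q'}(x)$. The translated cubes are disjoint and depend continuously on $x$. They fill all but $\delta'$ of the initial segment of the column of volume $w(x)$. Do the same for $V'$, with the same $\ell$.

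\emph{Step 3: matching the columns.} In the column over $x\in T$, stack consecutive open segments of volumes $c_b(x)$. In the column over $x'\in T'$, stack segments of volumes $c_b(b^{-1}x')$. Translate the $b$-th segment over $x$ onto the $b$-th segment over $b(x)$. Composing with the maps of Step 2, where this is possible, gives a diffeomorphism $\Phi:O\to O'$ between open sets. It is locally a translation on plaques, and the bisections $b$ provide its lift.

Since $m\leq w$ and $m'\leq w'$, the part of the slice over $x$ which lies in $O$ has volume at least $m(x)-(n+1)\delta'$. So at most $\ep'w(x)+2\delta$ is lost. The slices meeting a given plaque of a core have total volume at most $C$, and their number is bounded independently of $\delta$. For small $\delta$ this gives $\size(V\setminus O)\leq C\ep$. The argument for $O'$ is symmetric.
\end{proof}

\subsection{An isomorphism modulo thin modules}

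\begin{proposition}\label{patch}
There is a self-adjoint $Z\in\maC(\maE,\maE)$ with $\|Z\|\leq\frac1p\log\kappa$, and there is $J\in\maC(\maE',\maE_Z)$ unitary modulo $\maI$, such that $Z$ and $J$ have degree zero and commute with $F$ and $S$ modulo compact operators.
\end{proposition}

\begin{proof}
\emph{Step 1: the data.} Take $u_k$ as in Lemma \ref{conformal}. After dropping some initial terms, choose small $\ep_k\downarrow0$ with
$$
\ep_{k+1}\geq\ep_k/2,\qquad\|u_{k+1}-u_k\|_\infty\leq\ep_k,\qquad\kappa(e^{2u_k}g,g')\leq1+\ep_k.
$$
Put $\eta_k=\sqrt{\ep_k}$ and $L_k=L-u_k$. Let $\Phi_k:O_k\to O_k'$ be given by Proposition \ref{scissors}. Let $J_k$ be its transfer map with cutoff $\sin\vartheta_k$, where $\vartheta_k\in C_c^\infty(O_k,[0,\pi/2])$ equals $\pi/2$ on a large compact set. Then
$$
J_kJ_k^*=1-\beta_k^2,\qquad J_k^*J_k=1-\beta_k'^2,
$$
with $\beta_k,\beta_k'$ smooth. By Dini's theorem we can arrange that their supports have size at most $C\ep_k$. By Lemma \ref{transfer},
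$$
\|L_kJ_k-J_kL'\|_e+\|FJ_k-J_kF\|_e\leq C\ep_k.
$$
Apply Lemma \ref{upper} with $\ep_k$ to the pairs $(\beta_k,u_k)$ and $(1,u_k)$ on $V$, and to $(\beta'_k,0)$ and $(1,0)$ on $V'$. Call the first of the four resulting operators $\Gamma_k$.

Given a rapidly increasing sequence $(s_k)$, choose smooth $\chi_k,\tau_k\geq0$ with
$$
\supp\chi_k\subset[s_k,s_{k+1}],\quad\supp\tau_k\subset[s_k-\eta_k,s_k+\eta_k],\quad|\chi_k|+|\tau_k|\leq C/\eta_k.
$$
We require that the functions $\pi_k=\chi_k^2+\tau_k^2$ have sum at most $1$, with equality on $[s_1,\infty)$. Let $\theta_k$ be a plateau function equal to $1$ on $[s_k-1,s_{k+1}+1]$, with slopes of width $1/\ep_k$. Thus $|\theta_k|\leq C\ep_k$. We take the $s_k$ so far apart that $\theta_k\theta_{k+2}=0$ and $\supp\theta_k\subset(s_{k-1}+1,s_{k+2}-1)$.

We also take $s_k$ so large that the following hold to the right of $\inf\supp\theta_k$, for $u_k$, $J_k$ and the four operators above. The bounds on the multiplicities $n_i$ are valid. The commutators with the scales, and those of $u_k$ and $J_k$ with $F$, have norm at most $C\ep_k$ after cutting off to this region. Finally, \eqref{far} holds with $M=C/\eta_k$ and $\delta=\ep_k$.

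Write $\Theta_k=\theta_k(L)$, and write $\approx$ between sequences whose difference tends to zero in norm. Since $\ep_k/\eta_k\to0$, \eqref{lip} and \eqref{far} give
\begin{equation}\label{approx}
\begin{gathered}
\Theta_k\approx\theta_k(L_k),\qquad J_k\chi_k(L')\approx\chi_k(L_k)J_k,\\
\chi_k(L_k)\approx\chi_k(L_{k\pm1}),\qquad\tau_k(L_k)\approx\tau_k(L_{k\pm1}).
\end{gathered}
\end{equation}

\emph{Step 2: the operators.} Put
$$
Z=\sum_k\big(\chi_k(L)u_k\chi_k(L)+\tau_k(L)u_k\tau_k(L)\big),\qquad J=\sum_k\Theta_kJ_k\chi_k(L').
$$
Then $\|Z\|\leq\sup\|u_k\|_\infty$. Both operators have degree zero, commute with $S$ and have compact commutators with $F$. The commutator $[L,Z]$ is compact too. Moreover
\begin{equation}\label{Z}
Z\Theta_k\approx\sum_{|m-k|\leq1}u_m\pi_m(L)\Theta_k\approx u_k\Theta_k\approx\Theta_ku_k.
\end{equation}
The $k$-th term of $(L-Z)J-JL'$ is
$$
\Theta_k(L_kJ_k-J_kL')\chi_k(L')+(\Theta_ku_k-Z\Theta_k)J_k\chi_k(L')\approx0.
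$$
So this commutator is compact, and $J\in\maC(\maE',\maE_Z)$.

\emph{Step 3: the defects.} By \eqref{approx}, we have $\Theta_kJ_k\chi_k(L')\approx\chi_k(L_k)J_k$ and $\chi_k(L_k)\chi_{k+1}(L_{k+1})\approx0$. The off-diagonal terms of $J^*J$ therefore have compact sum, and
\begin{equation}\label{defect1}
1-J^*J\equiv\sum_k\chi_k(L')\beta_k'^2\chi_k(L')+\sum_k\tau_k(L')^2.
\end{equation}
Next, $P=\sum_k\Theta_k\pi_k(L_k)\Theta_k$ is congruent to $1$. Indeed, $\pi_k(L)\approx\theta_k(L_k)\pi_k(L)$, so \eqref{approx} gives
$$
P\pi_k(L)\approx(\pi_{k-1}+\pi_k+\pi_{k+1})(L_k)\,\theta_k(L_k)\pi_k(L)\approx\pi_k(L),
$$
and we sum over $k$. Since $\chi_k\chi_m=0$ for $k\neq m$, it follows that
\begin{equation}\label{defect2}
1-JJ^*\equiv\sum_k\Theta_k\chi_k(L_k)\beta_k^2\chi_k(L_k)\Theta_k+\sum_k\Theta_k\tau_k(L_k)^2\Theta_k.
\end{equation}

\emph{Step 4: the defects lie in $\maI$.} In the target of $\Gamma_k$, let $Y_k$ be the sum of the summands $\maA[i\ep_k]$ with $i\ep_k\in\supp\chi_k$, and let $P_k$ be the projection onto $Y_k$. The number of these summands with $i\ep_k<s$ is zero if $s\leq s_k$, and is at most $C\ep_ke^{p\min(s,s_{k+1})}$ otherwise. Hence $Y=\bigoplus Y_k$ is thin. Define $x:\maE\to Y$ by its components
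$$
x_k=P_k\Gamma_k\chi_k(L_k)\Theta_k.
$$
By Lemma \ref{upper} and \eqref{Z}, we have $Lx_k\approx x_k(L-Z)$. So $x\in\maC(\maE_Z,Y)$. Also
$$
\Gamma_k\chi_k(L_k)\approx\chi_k(L)\Gamma_k=P_k\chi_k(L)\Gamma_k,
$$
where the equality uses $\zeta\Gamma_k=\Gamma_k$. Thus $x^*x$ is congruent to the first sum in \eqref{defect2}, which therefore lies in $\maI$.

For the second sum, repeat this with $(\tau_k,1)$ in place of $(\chi_k,\beta_k)$. The $k$-th module now has at most $C\eta_ke^{ps_k}$ summands, all at levels within $\eta_k$ of $s_k$. Since $\eta_k\to0$, the sum of these modules is again thin. The two sums in \eqref{defect1} are treated in the same way, with $u_k$ and $Z$ replaced by zero.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We first construct $U$. Let $Z$ and $J$ be as in Proposition \ref{patch}. Then $\maE_Z$ is an elliptic Poincar\'e complex. By the last sentence of Lemma \ref{pull}, $a$ is also a homotopy equivalence $\maE'\to\maE_Z$. Both $\maE$ and $\maE'$ are absorbing, by Proposition \ref{lower}. So Propositions \ref{lift} and \ref{absorb} give a complex $G=Y\otimes\K$, with $Y$ thin, and isomorphisms
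$$
U_1:\maE'\longrightarrow\maE_Z\oplus G,\qquad U_2:\maE\oplus G\longrightarrow\maE,
$$
homotopic to $(a,0)$ and to the projection respectively. By Lemma \ref{polar} we may take both unitary modulo compact operators.

The operator $Z_1=U_2(Z\oplus0)U_2^*\in\maC(\maE,\maE)$ is self-adjoint of degree zero. It commutes with $F$ and $S$ modulo compact operators, and $\|Z_1\|_e\leq\frac1p\log\kappa$. By \eqref{twist}, composition with $U_2$ maps $\maC(\maE',\maE_Z\oplus G)$ into $\maC(\maE',\maE_{Z_1})$. Moreover, $U_2\circ(a,0)$ is homotopic to $a$ through a compact homotopy. Hence $U_2U_1$ is an isomorphism homotopic to $a$ in $\maC(\maE',\maE_{Z_1})$.

Let $N$ be multiplication by the degree. Modulo compact operators, $N+\Pi$ commutes with $F$ and $Z_1$, and $(N+\Pi)^\dagger=p+1-(N+\Pi)$. So Lemma \ref{polar}(1) applies in $\maE_{Z_1}$ to
$$
x=Z_1\Big(\frac{p+1}2-N-\Pi\Big).
$$
We obtain an isomorphism homotopic to $a$ and congruent to $e^xU_2U_1$. Proposition \ref{smooth} now gives an isomorphism $U:(\maE',d',S')\to(\maE,d,S)$, homotopic to $f_\phi^*$, with
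$$
U\equiv e^{(N-p/2)Z_1}e^xU_2U_1\equiv e^{Z_1(1/2-\Pi)}U_2U_1.
$$
Thus $\|U\|_e\leq e^{\|Z_1\|_e/2}\leq\kappa^{1/2p}$. Since $U^{-1}=S'U^*S$, we have $\|U^{-1}\|_e=\|U\|_e$. The equality in (1) will follow from (2).

For (2), let $M>\max\{\|U\|_e,\|U^{-1}\|_e\}$. Then $M>1$, because the identity of $\maE$ is not compact. This settles the case without invariant measures. Otherwise, let $\nu\neq0$ be an invariant measure. In the regular representations, $U$ gives an equivariant measurable family of operators between the spaces of $L^2$-forms on the fibres of $\widetilde V'$ and $\widetilde V$. Let $\mathcal N(t)$ be the von Neumann dimension \cite{Co, MS}, with respect to $\nu$, of the spectral subspace $\{|D|\leq t\}$ on functions. Define $\mathcal N'(t)$ likewise. The local heat asymptotics and Karamata's theorem give
$$
\mathcal N(t)\sim c_p\Vol_\nu(V)t^p,\qquad\mathcal N'(t)\sim c_p\Vol_\nu(V')t^p,
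$$
with $c_p>0$ depending only on $p$.

For large $R$, we have $M^{-1}\|\xi\|\leq\|U\xi\|\leq M\|\xi\|$ on the subspace $\{|D'|\geq R\}$. So every function $\xi$ in $\{R<|D'|\leq t\}$ satisfies
$$
\|dU\xi\|=\|Ud'\xi\|\leq Mt\|\xi\|\leq M^2t\|U\xi\|.
$$
The projection onto $\{|D|\leq M^2t\}$ is therefore injective on the image of this subspace under $U$. This gives $\mathcal N'(t)-\mathcal N'(R)\leq\mathcal N(M^2t)$. Letting $t\to\infty$, we get $\Vol_\nu(V')\leq M^{2p}\Vol_\nu(V)$. By symmetry, $\kappa\leq M^{2p}$.
\end{proof}

\subsection{The signature operators}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\kappa=1$ then $Z_1=0$. So the isomorphism $U$ constructed above is analytic and belongs to $\maC(\maE',\maE)$. Modulo compact operators, it is unitary and commutes with $F$, hence also with $F^*$. Put $W=U|U|^{-1}$. Applying Lemma \ref{series} to $1-U^*U/\|U\|^2$ shows that $W$ is analytic, and $W\equiv U$. From $(U^*U)^\dagger=(U^*U)^{-1}$ we get $W^\dagger W=1$. As $W$ is unitary, this means $W^*SW=S'$. Finally, $W$ maps the domain of $D'$ onto that of $D$, and
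$$
(DW-WD')\Lambda'^{-1}=(F+F^*)\Lambda W\Lambda'^{-1}-W(F+F^*)\equiv0.
$$

For the last assertion, a partition of unity on $V'$ gives $0\leq w'\in C_c(X)$, positive somewhere on every orbit, with $\Vol_\nu(V')=\nu(w')$ for all $\nu$. Choose finitely many smooth functions $\beta_n\geq0$, compactly supported in marked charts of $V$, with two properties. The sets $\{\beta_n(y,x)w'(x)>0\}$ cover $V$, and the function $m(x)=\sum_n\int\beta_n(\cdot,x)\,d\mathrm{vol}_g$ is positive on $\supp w'$. Then $\varrho=\sum_n\beta_nw'/m$, each term being read in its own chart, is smooth and positive on $V$. The metric $\varrho^{2/p}g$ has $\nu$-volume $\nu(w')$ for all $\nu$.
\end{proof}

\begin{remark}
For any $\kappa$, the operators $|U|^t$ preserve the duality. So $(\maE',|U|^td'|U|^{-t},S')$, $0\leq t\leq1$, is a path of mutually isomorphic complexes, on one module and with one duality operator. It joins the de Rham complex of $V'$ to a unitary copy of that of $V$. In contrast with the path of \cite{HR, BR}, it does not pass through the direct sum of the two complexes.
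\end{remark}

\begin{remark}
In general no choice of metrics makes $U$ exactly unitary. The lens spaces $L(7,1)$ and $L(7,2)$ are oriented homotopy equivalent and have different rho invariants, which a unitary isomorphism would preserve. Nor do we claim that $U$ has finite propagation.
\end{remark}

\end{document}
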